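\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Optimal well posedness for the Euler--Poisson system]
{The optimal range of well posedness for the Euler--Poisson system in weighted Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all adiabatic exponents $\gamma>1$, orders $s>\frac52$ and weights $\delta\geq-\frac32$ for which the Euler--Poisson system, written in the Makino variable, is locally well posed in the weighted Sobolev space $H_{s,\delta}$. The conditions are $\gamma<\frac73$, $\frac{\gamma-1}{3-\gamma}-\frac32\leq\delta<\frac12$ and, unless $\frac2{\gamma-1}$ is an integer, $s<\frac32+\frac4{\gamma-1}$. This enlarges the range of Brauer and Karp in all three parameters. The result follows from a criterion, valid for every $\gamma>1$, which identifies the data whose solutions stay in $H_{s,\delta}$, and from a sharp estimate for powers of nonnegative functions. For densities with compact support the threshold $\frac73$ becomes $\frac{13}3$. We also show that a unique classical solution exists for every $\gamma>1$, even when the Sobolev regularity is lost, provided the density falls off like $|x|^{-\kappa}$ with $\kappa>1$.
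\end{abstract}

\maketitle

\section{Introduction}

A self--gravitating gas in $\R^3$ with density $\rho$, velocity $v$ and potential $\phi$ is described by the Euler--Poisson system
\begin{equation}\label{eq:EP}
\partial_t\rho+\dv(\rho v)=0,\qquad
\rho(\partial_tv+v\cdot\nabla v)+\nabla p=-\rho\nabla\phi,\qquad
\Delta\phi=4\pi\rho .
\end{equation}
The pressure is $p=K\rho^\gamma$ with $K>0$ and $\gamma>1$. For an isolated body the density vanishes somewhere or tends to zero at infinity. Following Makino \cite{Ma}, one then replaces $\rho$ by a multiple $w$ of the speed of sound:
\begin{equation}\label{eq:makino}
w=\frac{2\sqrt{K\gamma}}{\gamma-1}\rho^{\frac{\gamma-1}2},\qquad\text{that is,}\qquad
\rho=c_{K,\gamma}w^\beta,\quad \beta:=\frac2{\gamma-1}.
\end{equation}
This leads to the Euler--Poisson--Makino system
\begin{align}
\partial_tw+v\cdot\nabla w+\beta^{-1}w\dv v&=0,\label{eq:M1}\\
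\partial_tv+v\cdot\nabla v+\beta^{-1}w\nabla w&=-\nabla\phi,\label{eq:M2}\\
\Delta\phi&=4\pi c_{K,\gamma}w^\beta.\label{eq:M3}
\end{align}
The first two equations are symmetric hyperbolic also where $w=0$. The difficulty has moved to the power $w^\beta$, which in general is not a smooth function of $w$.

Local solutions with compactly supported density were found by Makino \cite{Ma} for $\gamma\leq\frac53$. Some larger exponents can be reached if Sobolev regularity is imposed on $\rho_0$ and on $w_0$ separately; see \cite{Ma}, Makino and Ukai \cite{MU}, and the account in \cite{Liu}. Gamblin \cite{Ga} and B\'ezard \cite{Be} treated densities without compact support, in uniformly local and in ordinary Sobolev spaces respectively.

Our starting point is the theorem of Brauer and Karp \cite{BK1} in the weighted spaces $H_{s,\delta}$. With $[\beta]$ denoting the integer part, it gives existence, uniqueness and persistence of regularity for
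\begin{equation}\label{eq:BK}
1<\gamma<\tfrac53,\qquad \tfrac2{[\beta]-1}-\tfrac32\leq\delta<-\tfrac12,\qquad
\tfrac52<s<\tfrac52+\beta-[\beta],
\end{equation}
where the upper bound on $s$ is absent if $\beta\in\N$. The same authors studied the continuity of the flow map in \cite{BK2}. Blanc, Danchin, Ducomet and Ne\v casov\'a \cite{BDDN} constructed global expanding solutions with small density in $H^s$, for $\gamma<\frac53$ and $s<\beta+\frac32$. This last bound comes from Kateb's theorem \cite{Kb} that, for $\beta>1$, the map $u\mapsto|u|^\beta$ acts on $H^\sigma\cap L^\infty$ if $0<\sigma<\beta+\frac12$. The example $u=x_1$ shows that Kateb's bound cannot be improved for general $u$.

In this paper we replace \eqref{eq:BK} by conditions which are necessary and sufficient. In particular, the true bound on the regularity is $s<2\beta+\frac32$. The gain comes from the sign of $w$: a nonnegative function cannot vanish like $x_1$, and the worst case turns out to be $x_1^2$. We also describe what happens outside the optimal range. For every $\gamma>1$ and $-\frac32<\delta<\frac12$, a solution which is bounded in $H_{s,\delta}$ exists if and only if $\rho_0\in H_{s-1,\delta+1}$. If this fails but $\rho_0$ falls off like $|x|^{-\kappa}$ with $\kappa>1$, there is still a unique classical solution.

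All our results are local in time and concern a continuously differentiable speed of sound. The physical vacuum boundary, see for example \cite{GL}, is a different regime.

\subsection{Structure of the proof and organization of the paper}
We first regard $\rho$ as an additional unknown, transported by the continuity equation, in the spirit of \cite{MU,Ga}. The enlarged system contains no fractional powers, and it can be solved whenever $\rho_0\in H_{s-1,\delta+1}$.

Next we show that this condition is necessary. Integration of the equation for $\dv v$ along particle paths gives $\rho_0=f+w_0h$, where $f$ has the desired regularity but $h$ has one derivative less. The missing derivative is recovered from the identity $w\nabla\rho=\beta\rho\nabla w$.

It then remains to decide when $w\mapsto w^\beta$ maps the nonnegative elements of $H_{s,\delta}$ into $H_{s-1,\delta+1}$. Complex interpolation in the exponent reduces this to a one--dimensional bound for $\int w^{-\theta}|w''|^\sigma dx$ with $\theta<\frac12$. Finally, the classical solutions for general $\gamma$ come from energy estimates on moving balls whose radius is proportional to the local speed of sound.

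Section \ref{sec:main} states the results and Section \ref{sec:spaces} recalls the properties of the weighted spaces. Section \ref{sec:tools} contains the linear and the nonlinear estimates, and Section \ref{sec:proof} the proofs of the theorems. Uniqueness is proved in the Appendix.

\section{Main results}\label{sec:main}

We write $\jb x=(1+|x|^2)^{1/2}$ and $B_R=\{|x|<R\}$, and we sum over repeated indices $a,b\in\{1,2,3\}$. Fix a radially nonincreasing $\chi\in C_0^\infty(B_2)$ with $\chi=1$ on $B_1$. Let $\psi_0=\chi$ and $\psi_j(x)=\chi(2^{-j}x)-\chi(2^{1-j}x)$ for $j\geq1$.

\begin{defn}[Weighted fractional Sobolev spaces]
Put $u_{(j)}(x)=(\psi_ju)(2^jx)$. The space $H_{s,\delta}$ is defined by the norm
\[
\|u\|_{H_{s,\delta}}^2=\sum_{j=0}^\infty2^{(2\delta+3)j}\|u_{(j)}\|_{H^s}^2 .
\]
\end{defn}

Up to equivalence of norms these are the spaces of \cite{Tr,BK1}. The number
\[
\nu:=\delta+\tfrac32
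\]
is the rate at which their elements fall off. We always assume $s>\frac52$ and $\delta\geq-\frac32$. This is exactly the range in which the elements of $H_{s,\delta}$ are bounded and have bounded continuous first derivatives.

\begin{defn}[Solutions]
A \emph{classical solution} on $[0,T]$, $T>0$, is a function $U=(w,v)\in C^1([0,T]\times\R^3)$ with $w\geq0$ which is bounded together with its first derivatives and satisfies \eqref{eq:M1}--\eqref{eq:M3}. Here \eqref{eq:M3} is meant in the sense of distributions, and $\nabla\phi(t,x)\to0$ as $|x|\to\infty$ for each $t$. It is an \emph{$H_{s,\delta}$--solution} if in addition $\sup_{[0,T]}\|U(t)\|_{H_{s,\delta}}<\infty$.
\end{defn}

Initial data $U_0=(w_0,v_0)$ are always assumed to satisfy $w_0\geq0$, and $\rho_0=c_{K,\gamma}w_0^\beta$.

\begin{thm}[The optimal range of well posedness]\label{thm:main}
Let $\gamma>1$, $s>\frac52$ and $\delta\geq-\frac32$. Every $U_0\in H_{s,\delta}$ is the initial value of an $H_{s,\delta}$--solution if and only if
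\begin{equation}\label{eq:weight}
\gamma<\frac73,\qquad \frac{\gamma-1}{3-\gamma}-\frac32\leq\delta<\frac12,
\end{equation}
and
\begin{equation}\label{eq:reg}
\frac2{\gamma-1}\in\N\qquad\text{or}\qquad s<\frac32+\frac4{\gamma-1}.
\end{equation}
In this case the problem is well posed in the sense of Hadamard. That is, for every $M$ there is $T>0$ such that each $U_0$ with $\|U_0\|_{H_{s,\delta}}\leq M$ has a unique classical solution on $[0,T]$, this solution satisfies
\begin{equation}\label{eq:class}
U\in C([0,T],H_{s,\delta})\cap C^1([0,T],H_{s-1,\delta}),
\end{equation}
and it depends continuously in this space on $U_0\in H_{s,\delta}$.
\end{thm}

In terms of $\beta$ and $\nu$, condition \eqref{eq:weight} says that $(\beta-1)\nu\geq1$ and $\nu<2$, and \eqref{eq:reg} says that $\beta\in\N$ or $s<2\beta+\frac32$. Theorem \ref{thm:main} rests on the following statement about individual data, in which $\gamma$ is arbitrary.

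\begin{thm}[The data which keep their regularity]\label{thm:crit}
Let $\gamma>1$, $s>\frac52$ and $U_0\in H_{s,\delta}$.
\begin{enumerate}
\item[(a)] Let $-\frac32<\delta<\frac12$. An $H_{s,\delta}$--solution with initial value $U_0$ exists if and only if $\rho_0\in H_{s-1,\delta+1}$. It is then unique among classical solutions. On an interval which depends only on a bound for $\|\rho_0\|_{H_{s-1,\delta+1}}+\|U_0\|_{H_{s,\delta}}$, it satisfies \eqref{eq:class} and $\rho\in C([0,T],H_{s-1,\delta+1})$, and it depends continuously in these spaces on $(\rho_0,U_0)\in H_{s-1,\delta+1}\times H_{s,\delta}$.
\item[(b)] Let $\delta\geq\frac12$. There is no $H_{s,\delta}$--solution with initial value $U_0$ unless $w_0\equiv0$.
\end{enumerate}
\end{thm}

The next theorem shows that the obstructions above concern the space $H_{s,\delta}$ rather than the existence of a solution. Recall that the uniformly local space $H^s_{ul}$ has the norm $\sup_{x_0}\|\chi(\cdot-x_0)u\|_{H^s}$. It contains all the spaces $H_{s,\delta}$ considered here.

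\begin{thm}[Classical solutions for every $\gamma$]\label{thm:all}
Let $\gamma>1$, $s>\frac52$ and $U_0\in H^s_{ul}$. Suppose that $\rho_0\leq C\jb x^{-\kappa}$ for some $\kappa>1$. Then there are $T>0$ and a unique classical solution on $[0,T]$ with initial value $U_0$. It is bounded in $C^{1,\alpha}(\R^3)$ for some $\alpha>0$.
\end{thm}

The condition $\kappa>1$ is the one which makes Newton's integral for the force converge absolutely.

\subsection{Properties of the solutions}
The corollaries below are proved in Subsection \ref{sec:conclusion}. If the density has compact support, then the lower bound on $\delta$ in \eqref{eq:weight} plays no role, and a second local obstruction appears for $\gamma>3$.

\begin{cor}[Densities with compact support]\label{cor:compact}
Let $\gamma>1$, $s>\frac52$ and $-\frac32<\delta<\frac12$. Every $U_0\in H_{s,\delta}$ with compactly supported $w_0$ has an $H_{s,\delta}$--solution if and only if \eqref{eq:reg} holds and
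\begin{equation}\label{eq:reg2}
(\gamma-3)s\leq\gamma-1 .
\end{equation}
Such an $s$ exists if and only if $\gamma<\frac{13}3$.
\end{cor}

The solutions of \cite{BK1} have a time derivative in $H_{s-1,\delta+1}$, which is more than \eqref{eq:class} asserts. This property also has an exact range.

\begin{cor}[Fall off of the time derivative]\label{cor:time}
Assume \eqref{eq:weight} and \eqref{eq:reg}. All the solutions of Theorem \ref{thm:main} belong to $C^1([0,T],H_{s-1,\delta+1})$ if and only if
\begin{equation}\label{eq:time}
\tfrac2{\beta-1}-\tfrac32\leq\delta<-\tfrac12 .
\end{equation}
\end{cor}

In Theorem \ref{thm:main} we have $\beta>\frac32$, so $(\rho,v)$ is a $C^1$ solution of \eqref{eq:EP}. Moreover $\rho\leq C\jb x^{-\beta\nu}$. If $\beta\nu>3$, then $\rho\in L^1\cap L^\infty$, and hence the mass and the energy are finite. For every $\gamma<\frac73$ this covers the admissible weights close to $\frac12$.

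\subsection{Comparison with earlier results}
\begin{itemize}
\item The conditions \eqref{eq:BK} imply \eqref{eq:weight}, \eqref{eq:reg} and \eqref{eq:time}. So Theorem \ref{thm:main} and Corollary \ref{cor:time} contain the main theorem of \cite{BK1}. The interval \eqref{eq:time} is nonempty exactly for $\gamma<\frac53$. Thus that restriction is the price of the extra fall off of $\partial_tU$.
\item The monatomic gas $\gamma=\frac53$ is now included for $-1\leq\delta<\frac12$, and $\gamma=2$ for $-\frac12\leq\delta<\frac12$, in both cases with any $s>\frac52$.
\item For $\beta\notin\N$, the bound on $s$ is less than $3$ in \eqref{eq:BK} and equals $\beta+\frac32$ in \cite{BDDN}. We reach $2\beta+\frac32$, and at that value persistence fails even for data in $C_0^\infty$.
\end{itemize}

\section{Weighted fractional Sobolev spaces}\label{sec:spaces}

The notation $x\lesssim y$ means $x\leq Cy$ with $C$ depending only on the fixed parameters. Put $\psi_{-1}=0$ and
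\[
\varphi_j(x)=\psi_j(2^jx),\qquad u_{[j]}(x)=\big((\psi_{j-1}+\psi_j+\psi_{j+1})u\big)(2^jx).
\]
The $\varphi_j$ are bounded in every $C^k$. The function $u_{[j]}$ is supported in $B_4$ and equals $u(2^j\cdot)$ on the support of $\varphi_j$. Also $\|u_{[j]}\|_{H^r}\lesssim\sum_{|k-j|\leq1}\|u_{(k)}\|_{H^r}$.

The following facts are obtained by applying the corresponding properties of $H^r$ to the dyadic pieces; see \cite{Tr} and \cite[\S3]{BK1}. We set $\|u\|_{L^2_\eta}=\|\jb x^\eta u\|_{L^2}$.

\begin{prop}[Basic properties]\label{prop:basic}
Let $r\geq0$, $\sigma>\frac32$ and $\eta\in\R$.
\begin{enumerate}
\item[(i)] $H_{r,\eta}$ is a Hilbert space in which $C_0^\infty$ is dense. It decreases as $r$ or $\eta$ increases, $H_{0,\eta}=L^2_\eta$, and $\|u\|_{H_{r+1,\eta}}\simeq\|u\|_{H_{r,\eta}}+\|\nabla u\|_{H_{r,\eta+1}}$.
\item[(ii)] If $u\in H_{\sigma,\eta}$, then $\jb x^{\eta+3/2}u$ is continuous, is bounded by $C\|u\|_{H_{\sigma,\eta}}$ and tends to zero at infinity.
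\item[(iii)] If $r\leq\sigma$, then $\|fu\|_{H_{r,\eta}}\lesssim\|f\|_{H_{\sigma,-3/2}}\|u\|_{H_{r,\eta}}$.
\item[(iv)] If $G$ is smooth and $G(0)=0$, then $u\mapsto G(u)$ maps bounded subsets of $H_{\sigma,-3/2}$ to bounded subsets.
\item[(v)] $\jb x^{-\kappa}\in H_{r,\eta}$ if and only if $\kappa>\eta+\frac32$.
\end{enumerate}
\end{prop}

\section{Mathematical tools}\label{sec:tools}

\subsection{Symmetric hyperbolic systems}
Equations \eqref{eq:M1}--\eqref{eq:M2} have the form
\begin{equation}\label{eq:sym}
\partial_tU+A^a(U)\partial_aU=-(0,\nabla\phi),\qquad
A^a(U)=\begin{pmatrix}v^a&\beta^{-1}w\,e_a^T\\ \beta^{-1}w\,e_a&v^aI\end{pmatrix}.
\end{equation}
The matrices are symmetric and linear in $U$. Consider the linear problem
\begin{equation}\label{eq:lin}
\partial_tu+\cA^a(t,x)\partial_au=f,\qquad u(0)=u_0,
\end{equation}
with symmetric matrices $\cA^a$ which are continuous in $(t,x)$. We use the following classical facts; see \cite{Ka}, \cite[Ch.~2]{BS} and \cite[\S2]{BK2}. If $\cA^a(t)$ is bounded in $H^s$, $s>\frac52$, and $0\leq r\leq s$, then for $u_0\in H^r$ and $f\in L^1([0,T],H^r)$ there is a solution in $C([0,T],H^r)$, and
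\begin{equation}\label{eq:energy}
\|u(t)\|_{H^r}\leq\|u_0\|_{H^r}+\int_0^t\big(C\|\cA\|_{H^s}\|u\|_{H^r}+\|f\|_{H^r}\big)d\tau .
\end{equation}
If the coefficients are bounded and Lipschitz in $x$, then solutions in $C([0,T],L^2_{loc})$ propagate with finite speed, and in particular they are unique. We need the following variant of the weighted estimates of \cite{BK1,BK2}.

\begin{lem}\label{lem:lin}
Suppose that $\|\cA^a(t)\|_{H_{s,-3/2}}\leq M$ on $[0,T]$. Let $0\leq r\leq s$, $\eta\in\R$, $u_0\in H_{r,\eta}$ and $f\in L^1([0,T],H_{r,\eta})$. Then \eqref{eq:lin} has a solution $u\in C([0,T],H_{r,\eta})$, and
\[
\|u(t)\|_{H_{r,\eta}}\leq e^{CMt}\Big(\|u_0\|_{H_{r,\eta}}+\int_0^t\|f\|_{H_{r,\eta}}d\tau\Big).
\]
\end{lem}

\begin{proof}
By density we may assume that $u_0$ and $f$ are supported in a fixed ball. By finite propagation speed we may then cut off the coefficients outside a larger ball, and we obtain a compactly supported solution in $C([0,T],H^r)$. Its pieces satisfy
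\begin{equation}\label{eq:loc}
\partial_tu_{(j)}+2^{-j}\cA^a_{[j]}\partial_au_{(j)}=f_{(j)}+2^{-j}(\partial_a\varphi_j)\cA^a_{[j]}u_{[j]} .
\end{equation}
The last term is bounded in $H^r$ by $CM\|u_{[j]}\|_{H^r}$. Apply \eqref{eq:energy}, multiply by $2^{(\eta+3/2)j}$, take the $\ell^2$ norm in $j$ and use Gronwall's inequality.
\end{proof}

\subsection{The elliptic estimate}
Only the force enters the equations, so we estimate it directly and do not require the potential to fall off. Let
\[
\cN\rho(x)=\int\frac{x-y}{|x-y|^3}\rho(y)\,dy .
\]
This field is a gradient, and its divergence is $4\pi\rho$.

\begin{lem}\label{lem:ell}
If $r\geq0$ and $-\frac32<\delta<\frac12$, then $\|\cN\rho\|_{H_{r+1,\delta}}\lesssim\|\rho\|_{H_{r,\delta+1}}$.
\end{lem}

\begin{proof}
We have
\[
\big\|(\cN(\psi_k\rho))_{(j)}\big\|_{H^{r+1}}\lesssim2^{3k-2\max\{j,k\}}\|\rho_{(k)}\|_{H^r}.
\]
For $|j-k|\leq2$ this follows from scaling and local elliptic regularity. For $|j-k|\geq3$ the supports of $\psi_j$ and $\psi_k$ are at a distance comparable to $2^{\max\{j,k\}}$, and it follows by differentiating the kernel. Hence
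\[
2^{\nu j}\|(\cN\rho)_{(j)}\|_{H^{r+1}}\lesssim\sum_k2^{-\min\{\nu,2-\nu\}|j-k|}\,2^{(\nu+1)k}\|\rho_{(k)}\|_{H^r}.
\]
Since $0<\nu<2$, Young's inequality for sequences completes the proof.
\end{proof}

\subsection{The nonlinear power estimate}

\begin{prop}[Powers of nonnegative functions]\label{prop:power}
Let $s>\frac52$ and $s-1\leq\sigma\leq\min\{[s],s-\frac12\}$. Suppose that
\[
\sigma<2\beta+\tfrac12\qquad\text{and}\qquad\sigma\leq\beta s .
\]
Then every nonnegative $w\in H^s$ with support in $B_R$ satisfies
\[
\|w^\beta\|_{H^\sigma}\leq C(s,\sigma,\beta,R)\|w\|_{H^s}^\beta .
\]
\end{prop}

We begin in one dimension. Let $g\in C_0^\infty(-R,R)$. For $\lambda\in2^{\mathbb Z}$, let $\mathcal J_\lambda$ be the set of those connected components of $\{|g|>\lambda/2\}$ on which $|g|$ exceeds $\lambda$ somewhere. For $p>0$ put
\[
\cV_p(g)=\sum_\lambda\lambda^p\,\#\mathcal J_\lambda .
\]
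This is a form of the $p$--variation. Its use for composition operators is known from \cite{BLS}, and part (ii) below is a version of the embedding theorem of Peetre which is used there.

\begin{lem}\label{lem:1d}
\begin{enumerate}
\item[(i)] If $p\geq1$, then $\cV_p(g)\lesssim\int|g|^{p-1}|g'|\,dx$.
\item[(ii)] If $\frac12<\mu<1$ and $p\geq1/\mu$, then $\cV_p(g)\leq C_R\|g\|_{H^\mu(\R)}^p$.
\item[(iii)] Let $u>0$ and $u''=g$. If $0<\theta<\frac12$, $q\geq0$ and $\sigma-\theta=2\theta p+(1-2\theta)q$, then
\[
\int u^{-\theta}|g|^\sigma dx\lesssim\cV_p(g)^{2\theta}\Big(\int_{\{g\neq0\}}|g|^qdx\Big)^{1-2\theta}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
For $J\in\mathcal J_\lambda$, let $J'$ be the open interval from the left endpoint of $J$ to the first point of $J$ at which $|g|=\lambda$. On $J'$ we have $\lambda/2<|g|<\lambda$, and $g$ changes by $\lambda/2$ between its endpoints. The intervals $J'$ which belong to different pairs $(\lambda,J)$ are therefore disjoint. Since $\lambda^p\lesssim\int_{J'}|g|^{p-1}|g'|\,dx$, we get (i).

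Morrey's inequality on $J'$ gives
\[
\lambda^2\lesssim|J'|^{2\mu-1}e(J'),\qquad e(J')=\iint_{J'\times J'}\frac{|g(x)-g(y)|^2}{|x-y|^{1+2\mu}}\,dx\,dy .
\]
By H\"older's inequality,
\[
\cV_{1/\mu}(g)\lesssim\sum|J'|^{1-\frac1{2\mu}}e(J')^{\frac1{2\mu}}\lesssim R^{1-\frac1{2\mu}}\|g\|_{H^\mu}^{1/\mu}.
\]
Since $\cV_p^{1/p}$ decreases with $p$, this proves (ii).

For (iii), fix $J\in\mathcal J_\lambda$ and $\tau>0$, and let $d$ be the measure of $J\cap\{u\leq\tau\}$. If $d>0$, this set contains three points with mutual distances at least $d/3$. The second divided difference of $u$ at these points is $O(\tau/d^2)$, and it equals $g(\xi)/2$ for some $\xi\in J$. Hence $d\lesssim(\tau/\lambda)^{1/2}$, which is the usual sublevel set estimate. So the decreasing rearrangement of $u^{-\theta}$ on $J$ is at most $C(\lambda y^2)^{-\theta}$. For $E=E(\lambda,J)=J\cap\{\lambda<|g|\leq2\lambda\}$ it follows that
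\[
\int_Eu^{-\theta}|g|^\sigma dx\lesssim\lambda^\sigma\int_0^{|E|}(\lambda y^2)^{-\theta}dy
\lesssim\lambda^{\sigma-\theta}|E|^{1-2\theta}=(\lambda^p)^{2\theta}(\lambda^q|E|)^{1-2\theta}.
\]
The sets $E(\lambda,J)$ form a partition of $\{g\neq0\}$. We sum over them and apply H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:power}]
Mollification preserves the sign of $w$, and the $H^\sigma$ norm is weakly lower semicontinuous. So we may assume, after increasing $R$, that $w\in C_0^\infty(B_R)$, and by homogeneity that $\|w\|_{H^s}=1$. Put $m=[s]$. By the Sobolev embedding,
\begin{equation}\label{eq:sob}
\|w\|_{L^\infty}\lesssim1,\qquad\|\nabla^kw\|_{L^{2s/k}}\lesssim1\quad(1\leq k\leq m).
\end{equation}
Let $u=w+\epsilon$ with $0<\epsilon\leq1$. It suffices to bound $u^\beta-\epsilon^\beta$ in $H^\sigma$ independently of $\epsilon$.

\emph{Step 1. Reduction to integer derivatives.} We claim that it is enough to prove
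\begin{equation}\label{eq:Ik}
I_k:=\int u^{2\beta-2\sigma/k}|\partial_i^kw|^{2\sigma/k}dx\lesssim1\qquad(1\leq k\leq m,\ 1\leq i\leq3).
\end{equation}
Consider
\[
F(z)=e^{(z-\sigma)^2}\big(u^{\beta z/\sigma}-\epsilon^{\beta z/\sigma}\big).
\]
This is an entire function with values in the $C^m$ functions supported in $\overline{B_R}$. In the strip $m-1\leq\operatorname{Re}z\leq m$, which contains $\sigma$, it tends to zero as $|\operatorname{Im}z|\to\infty$.

Let $\operatorname{Re}z=l\in\{m-1,m\}$. The derivative $\partial_i^lu^{\beta z/\sigma}$ is a sum of terms $u^{\beta z/\sigma}\prod_n(\partial_i^{k_n}w/u)$ with $k_n\geq1$ and $\sum k_n=l$, and the coefficients are polynomials in $z$. Therefore
\[
|F(z)|\lesssim1,\qquad|\partial_i^lF(z)|\lesssim u^{\beta l/\sigma}\max_{1\leq k\leq l}\big(|\partial_i^kw|/u\big)^{l/k}.
\]
The exponent $p_l=2\sigma/l$ lies in $(1,\infty)$, so the function and its pure derivatives of order $l$ control the $W^{l,p_l}$ norm. Thus \eqref{eq:Ik} gives $\|F(z)\|_{W^{l,p_l}}\lesssim1$ on both boundary lines. Now $1/p_l$ is linear in $l$ and equals $\frac12$ at $l=\sigma$. So complex interpolation \cite[Theorem 6.4.5]{BL} yields $\|F(\sigma)\|_{H^\sigma}\lesssim1$, which proves the claim.

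\emph{Step 2. Reduction to second derivatives.} Since $\frac32<\sigma<2\beta+\frac12$, we have $\beta>\frac12$ and $\sigma<3\beta$. For $k\geq3$ the power of $u$ in $I_k$ is thus positive, and \eqref{eq:Ik} follows from \eqref{eq:sob}.

Let $\theta=\max\{\sigma-2\beta,0\}\in[0,\frac12)$, and denote $\partial_i$ by a prime. Since $u\lesssim1$,
\[
I_1\lesssim S_1:=\int u^{-\sigma-\theta}|w'|^{2\sigma}dx,\qquad I_2\lesssim S_2:=\int u^{-\theta}|w''|^\sigma dx .
\]
We integrate by parts as Lions and Villani \cite{LV} do for square roots. Because $u\geq\epsilon$ everywhere, $S_1$ is finite and no boundary terms occur. With H\"older's inequality we obtain
\[
(\sigma+\theta-1)S_1=(2\sigma-1)\int u^{1-\sigma-\theta}|w'|^{2\sigma-2}w''dx\leq(2\sigma-1)S_1^{1-1/\sigma}S_2^{1/\sigma}.
\]
Hence $S_1\lesssim S_2$.

\emph{Step 3. The bound for $S_2$.} If $\theta=0$, then $S_2\lesssim1$ by \eqref{eq:sob}. Let $\theta>0$, so that $\sigma-\theta=2\beta$, and put $g=w''$. We apply Lemma \ref{lem:1d}(iii) on each line parallel to the $x_i$--axis, and then H\"older's inequality in the remaining variables $x'$. This gives
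\begin{equation}\label{eq:S2}
S_2\lesssim\Big(\int_{|x'|<R}\cV_p(g(\cdot,x'))\,dx'\Big)^{2\theta}\Big(\int_{\{g\neq0\}}|g|^qdx\Big)^{1-2\theta}
\end{equation}
whenever $2\beta=2\theta p+(1-2\theta)q$ with $p>0$ and $q\geq0$.

If $s\geq3$, take $p=q=2\beta$. Then $\frac32<p<\sigma\leq s-\frac12$, so $\frac{p-1}s+\frac3{2s}\leq1$. By Lemma \ref{lem:1d}(i), the first integral in \eqref{eq:S2} is at most $C\|g\|_{L^s}^{p-1}\|g'\|_{L^{2s/3}}$. Both integrals are therefore bounded by \eqref{eq:sob}.

If $s<3$, take $\mu=s-2\in(\frac12,1)$ and $p=\max\{2\beta,1/\mu\}$. Here $2\beta<\sigma\leq2$, so $p<2$ and $q\leq2\beta<2$. If $p=2\beta$, then $q=2\beta$. If $p=1/\mu$, then $q\geq0$ is equivalent to $\theta\leq\beta\mu$, and this is the hypothesis $\sigma\leq\beta s$. By Lemma \ref{lem:1d}(ii) and H\"older's inequality, the first integral in \eqref{eq:S2} is at most $C\|g\|_{H^\mu(\R^3)}^p\lesssim1$. The second one is bounded because $0\leq q<2$.
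\end{proof}

\begin{cor}[The weighted power estimate]\label{cor:power}
Let $\beta\geq1$, assume \eqref{eq:reg}, and let $\eta+\frac32\leq\beta\nu$. Then $w\mapsto w^\beta$ is continuous from $\{w\in H_{s,\delta}:w\geq0\}$ to $H_{s-1,\eta}$, and
\[
\|w^\beta\|_{H_{s-1,\eta}}\lesssim\|w\|_{H_{s,\delta}}^\beta .
\]
\end{cor}

\begin{proof}
We have $(w^\beta)_{(j)}=\varphi_j(w_{[j]})^\beta$. For $\sigma$ slightly larger than $s-1$ we get
\begin{equation}\label{eq:piece}
2^{(\eta+3/2)j}\|(w^\beta)_{(j)}\|_{H^\sigma}\lesssim\big(2^{\nu j}\|w_{[j]}\|_{H^s}\big)^\beta ,
\end{equation}
by the algebra property if $\beta\in\N$ and by Proposition \ref{prop:power} otherwise. The estimate follows since $\ell^2\subset\ell^{2\beta}$.

Let $w_n\to w$ in $H_{s,\delta}$. For fixed $j$, the pieces $(w_n^\beta)_{(j)}$ converge uniformly and are bounded in $H^\sigma$, so they converge in $H^{s-1}$. By \eqref{eq:piece}, the contribution of large $j$ is small uniformly in $n$.
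\end{proof}

The following examples show that the restrictions cannot be relaxed.

\begin{lem}[Counterexamples]\label{lem:ex}
In each of the following cases there is a nonnegative $w\in H_{s,\delta}$ with $w^\beta\notin H_{s-1,\delta+1}$:
\begin{enumerate}
\item[(i)] $(\beta-1)\nu<1$;
\item[(ii)] $\beta\notin\N$ and $s\geq2\beta+\frac32$;
\item[(iii)] $\beta s<s-1$.
\end{enumerate}
In the last two cases $w$ has compact support.
\end{lem}

\begin{proof}
(i) Take $w=\jb x^{-\kappa}$ with $\kappa=(\nu+1)/\beta>\nu$, and use Proposition \ref{prop:basic}(v).

(ii) Take $w=x_1^2\chi$, so that $w^\beta=|x_1|^{2\beta}$ in $B_1$. Since $2\beta$ is not an even integer, the one--dimensional Fourier transform of $|x_1|^{2\beta}$, cut off smoothly outside a neighborhood of $0$, is asymptotic to a nonzero multiple of $|\xi|^{-2\beta-1}$. Hence $w^\beta\notin H^{2\beta+1/2}$.

(iii) Choose $s'>s$ with $\beta s'<s-1$, and nonzero functions $0\leq\zeta_k\in C_0^\infty(B_1)$ with disjoint supports. Put
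\[
w=\sum_k\lambda_k^{-s'}\zeta_k(x)(2+\sin\lambda_kx_1).
\]
The $k$-th term has $H^s$ norm at most $C_k\lambda_k^{s-s'}$. The mean value of $(2+\sin y)^\beta\sin y$ is positive. So for large $\lambda_k$,
\[
\int w^\beta\zeta_k\sin(\lambda_kx_1)\,dx\geq c_k\lambda_k^{-\beta s'},\qquad
\|\zeta_k\sin(\lambda_kx_1)\|_{H^{1-s}}\leq C_k\lambda_k^{1-s},
\]
with positive constants $c_k,C_k$ which do not depend on $\lambda_k$. If the $\lambda_k$ grow fast enough, the series converges in $H^s$ and $w^\beta\notin H^{s-1}$.
\end{proof}

\subsection{Recovering a derivative}

\begin{lem}\label{lem:gain}
Let $\beta>0$, $\eta\in\R$ and $0\leq w\in H_{s,-3/2}$. Suppose that
\[
w^\beta=f+wh,\qquad f\in H_{s-1,\eta},\quad h\in H_{s-2,\eta}.
\]
Then $w^\beta\in H_{s-1,\eta}$.
\end{lem}

\begin{proof}
For $n\geq1$, let $P$ be the Fourier multiplier with the bounded symbol $m(\xi)=\min\{\jb\xi,n\}^{s-1}$. In this proof $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2$, and all constants are independent of $n$. We have
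\[
m(\xi)+\frac{|m(\xi)-m(\xi')|\,|\xi'|}{\jb{\xi-\xi'}}\lesssim m(\xi')\big(1+\jb{\xi-\xi'}^{s-1}\jb{\xi'}^{1-s}\big).
\]
Indeed, if $\jb{\xi-\xi'}\leq\frac12\jb{\xi'}$, this follows from $|\nabla m(\xi)|\lesssim m(\xi)/\jb\xi$. Otherwise $\jb\xi+\jb{\xi'}\lesssim\jb{\xi-\xi'}$, and it follows from $m(\xi)\leq m(\xi')\max\{1,\jb\xi/\jb{\xi'}\}^{s-1}$. Since $\jb\xi^{1-s}\in L^2$, Young's convolution inequality now gives, for $u\in L^2$,
\begin{equation}\label{eq:P}
\|P(\zeta u)\|\lesssim\|\zeta\|_{H^{s-1}}\|Pu\|,\qquad\|[P,\zeta]\partial_au\|\lesssim\|\zeta\|_{H^s}\|Pu\| .
\end{equation}

Put $g=w^\beta$; by assumption $g\in L^2_\eta$. Fix $j$ and write $G=g_{(j)}$, $W=w_{[j]}$ and $c_j=\|f_{(j)}\|_{H^{s-1}}+\|h_{(j)}\|_{H^{s-2}}$. The norms $\|W\|_{H^s}$ are bounded uniformly in $j$. We decompose $h_{(j)}=H_0+\dv H$ with $H_0=(1-\Delta)^{-1}h_{(j)}$ and $H=-\nabla H_0$. Then, with $F=f_{(j)}+WH_0$,
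\[
G=F+W\dv H,\qquad\|F\|_{H^{s-1}}+\|H\|_{H^{s-1}}\lesssim c_j .
\]
Consequently
\begin{equation}\label{eq:PG}
\|PG\|^2=\big(PG,PF+[P,W]\dv H\big)-\big(\nabla(WPG),PH\big),
\end{equation}
where the last term is at first a pairing of $H^{-1}$ with $H^1$.

Since $wg=w^{\beta+1}$ is of class $C^1$, we have $w\nabla g=\beta g\nabla w$ in the sense of distributions. Hence $W\nabla G=\beta G\nabla W+Wg_{[j]}\nabla\varphi_j$, and
\[
\nabla(WPG)=(PG)\nabla W-[P,W]\nabla G+P\big(\beta G\nabla W+Wg_{[j]}\nabla\varphi_j\big).
\]
By \eqref{eq:P}, the $L^2$ norm of this expression is at most $C(\|PG\|+\|Pg_{[j]}\|)$. Since $m(2\xi)\simeq m(\xi)$, we conclude from \eqref{eq:PG} that
\[
\|Pg_{(j)}\|^2\lesssim c_j\sum_{|k-j|\leq1}\|Pg_{(k)}\| .
\]
The sum $\Sigma^2=\sum_j2^{(2\eta+3)j}\|Pg_{(j)}\|^2$ is finite, because $m$ is bounded. The Cauchy--Schwarz inequality gives $\Sigma^2\lesssim\Sigma\,(\|f\|_{H_{s-1,\eta}}+\|h\|_{H_{s-2,\eta}})$. We divide by $\Sigma$ and let $n\to\infty$.
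\end{proof}

\section{Proof of the main results}\label{sec:proof}

For a classical solution, let $X(t,x)$ be the flow of $v$ with $X(0,x)=x$. Integration of \eqref{eq:M1} gives
\begin{equation}\label{eq:char}
w(t,X)=w_0e^{-\Gamma/\beta},\qquad\rho(t,X)=\rho_0e^{-\Gamma},\qquad
\Gamma(t,x)=\int_0^t(\dv v)(\tau,X(\tau,x))\,d\tau .
\end{equation}

\subsection{The enlarged system}
We drop the relation between $\rho$ and $w$ for the moment and consider
\begin{equation}\label{eq:big}
\partial_t\rho+v\cdot\nabla\rho=-\rho\dv v,\qquad\partial_tU+A^a(U)\partial_aU=-(0,\cN\rho).
\end{equation}
Let $\cX^r=H_{r-1,\delta+1}\times H_{r,\delta}$, with the sum of the two norms.

\begin{prop}\label{prop:big}
Let $-\frac32<\delta<\frac12$ and $M>0$. There is $T>0$ such that for $\|(\rho_0,U_0)\|_{\cX^s}\leq M$ the system \eqref{eq:big} has a unique solution in $C([0,T],\cX^s)$, and this solution depends continuously on the data. If $s$ is an integer, then the solution can be continued as long as $\|U(t)\|_{W^{1,\infty}}$ stays bounded.
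\end{prop}

\begin{proof}
\emph{Existence and uniqueness.} Start from $(\rho^0,U^0)=(\rho_0,U_0)$ and solve successively, with the given data,
\begin{align*}
\partial_t\rho^{n+1}+v^n\cdot\nabla\rho^{n+1}&=-\rho^n\dv v^n,\\
\partial_tU^{n+1}+A^a(U^n)\partial_aU^{n+1}&=-(0,\cN\rho^n).
\end{align*}
Suppose that the $n$-th iterate is bounded by $2M$ in $\cX^s$. By Lemmas \ref{lem:lin} and \ref{lem:ell} and Proposition \ref{prop:basic}(iii), the next one is bounded by $e^{CMT}(M+C(M+M^2)T)$. This is at most $2M$ for small $T$.

The difference of two consecutive iterates solves a linear system with the same principal part. Up to sign, its source terms are
\[
(v^n-v^{n-1})\cdot\nabla\rho^n,\qquad(\rho^n-\rho^{n-1})\dv v^n,\qquad\rho^{n-1}\dv(v^n-v^{n-1})
\]
in the first equation, and $A^a(U^n-U^{n-1})\partial_aU^n$ and $(0,\cN(\rho^n-\rho^{n-1}))$ in the second. By the same results, their norm in $\cX^{s-1}$ is at most $C_M\|(\rho^n-\rho^{n-1},U^n-U^{n-1})\|_{\cX^{s-1}}$. So for small $T$ the iterates converge in $C([0,T],\cX^{s-1})$.

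The limit solves \eqref{eq:big}, and it is bounded and weakly continuous in $\cX^s$. Lemma \ref{lem:lin}, with the limit inserted in the coefficients and the sources, shows that it belongs to $C([0,T],\cX^s)$. The difference estimate also gives uniqueness, and Lipschitz dependence on the data in the $\cX^{s-1}$ norm.

\emph{Continuous dependence.} We use the splitting argument of \cite[Ch.~4]{BCD} and \cite{BK2}. The vector $Q=(\rho,\nabla U)$ solves a symmetric system
\[
\partial_tQ+\cA^a(U)\partial_aQ=\mathcal R(Q),
\]
where $\cA^a$ is linear in $U$, and $\mathcal R$ consists of quadratic terms and of $\nabla\cN\rho$. Thus $\mathcal R$ is Lipschitz on bounded subsets of $Y=H_{s-1,\delta+1}$.

Let $(\rho_k,U_k)$ be solutions whose data converge in $\cX^s$ to those of $(\rho,U)$. Let $\mathcal S_k$ and $\mathcal S$ be the solution operators $(u_0,f)\mapsto u$ of \eqref{eq:lin} with the coefficients $\cA^a(U_k)$ and $\cA^a(U)$. They are uniformly bounded from $Y\times L^1([0,T],Y)$ to $C([0,T],Y)$. On the dense subspace where $Y$ is replaced by $H_{s,\delta+1}$, Lemma \ref{lem:lin} bounds $(\mathcal S_k-\mathcal S)(u_0,f)$ by $C(u_0,f)\sup_t\|U_k-U\|_{H_{s-1,\delta}}$, which tends to zero. Hence $\mathcal S_k\to\mathcal S$ strongly. Now
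\[
Q_k-Q=\mathcal S_k\big(Q_k(0)-Q(0),\mathcal R(Q_k)-\mathcal R(Q)\big)+(\mathcal S_k-\mathcal S)\big(Q(0),\mathcal R(Q)\big),
\]
and Gronwall's inequality gives $Q_k\to Q$ in $C([0,T],Y)$. By Proposition \ref{prop:basic}(i), the solutions converge in $C([0,T],\cX^s)$.

\emph{Continuation.} Let $s$ be an integer, and let $U$ be bounded in $W^{1,\infty}$ on a finite interval $[0,T^*)$. Then $\rho$ is bounded as well, and $2^{-j}U_{[j]}$ is bounded in $W^{1,\infty}$ uniformly in $j$. Localize \eqref{eq:big} as in \eqref{eq:loc}. The energy estimate with Moser's calculus inequalities \cite[Ch.~2]{Mj} gives
\begin{align*}
\frac d{dt}\|U_{(j)}\|_{H^s}&\lesssim\|U_{[j]}\|_{H^s}+\|(\cN\rho)_{(j)}\|_{H^s},\\
\frac d{dt}\|\rho_{(j)}\|_{H^{s-1}}&\lesssim\|\rho_{[j]}\|_{H^{s-1}}+2^{-j}\|U_{[j]}\|_{H^s}.
\end{align*}
In the second line we used that, for a derivative $D$ of order at most $s-1$,
\[
\|D\dv(v\rho)-v\cdot\nabla D\rho\|_{L^2}\lesssim\|\nabla v\|_{L^\infty}\|\rho\|_{H^{s-1}}+\|\rho\|_{L^\infty}\|v\|_{H^s}.
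\]
Multiply the two lines by $2^{\nu j}$ and $2^{(\nu+1)j}$ respectively, and take $\ell^2$ norms. By Lemma \ref{lem:ell} and Gronwall's inequality, the $\cX^s$ norm is bounded on $[0,T^*)$. So the solution extends beyond $T^*$.
\end{proof}

If $\rho_0=c_{K,\gamma}w_0^\beta$, then this relation persists and $w\geq0$. Indeed, both formulas in \eqref{eq:char} hold for solutions of \eqref{eq:big}. In that case $U$ is a classical solution of \eqref{eq:M1}--\eqref{eq:M3} with $\nabla\phi=\cN\rho$.

\subsection{The condition on the density is necessary}

\begin{prop}\label{prop:nec}
Let $\gamma>1$, $s>\frac52$ and $\delta\geq-\frac32$. Every $H_{s,\delta}$--solution satisfies $\rho_0\in H_{s-1,\delta+1}$.
\end{prop}

\begin{proof}
The function $u\circ X(t)$ is the value at time $0$ of the solution of the transport equation with velocity $v$ which equals $u$ at time $t$. By Lemma \ref{lem:lin}, composition with $X(t)$ is therefore bounded on $H_{r,\eta}$ for $0\leq r\leq s$, uniformly in $t\in[0,T]$.

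Let $\Theta=\dv v$ and $q=\partial_av^b\partial_bv^a+\beta^{-1}|\nabla w|^2$. Both are bounded in $H_{s-1,\delta+1}$, and $\Delta w$ is bounded in $H_{s-2,\delta+1}$. The divergence of \eqref{eq:M2} reads
\[
\partial_t\Theta+v\cdot\nabla\Theta+q+\beta^{-1}w\Delta w=-4\pi\rho .
\]
In particular $\Theta\in H^1((0,T)\times B_R)$ for every $R$. So we may compose this equation with the $C^1$ flow and integrate in time. With \eqref{eq:char} and $D=\int_0^Te^{-\Gamma}dt$ we find
\[
4\pi D\rho_0=\Theta(0)-\Theta(T)\circ X(T)-\int_0^Tq\circ X\,dt-\frac{w_0}\beta\int_0^Te^{-\Gamma/\beta}(\Delta w)\circ X\,dt .
\]
The function $\Gamma(t)$ is bounded in $H_{s-1,-3/2}$, and $D$ has a positive lower bound. By Proposition \ref{prop:basic}(iv), $e^{-\Gamma/\beta}-1$, $D-T$ and $D^{-1}-T^{-1}$ are bounded in $H_{s-1,-3/2}$ as well. We divide by $D$ and use Proposition \ref{prop:basic}(iii). This gives $w_0^\beta=f+w_0h$ with $f\in H_{s-1,\delta+1}$ and $h\in H_{s-2,\delta+1}$, and Lemma \ref{lem:gain} applies.
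\end{proof}

\subsection{The optimal range}\label{sec:conclusion}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
(a) Necessity is Proposition \ref{prop:nec}. Existence and continuous dependence follow from Proposition \ref{prop:big}, and \eqref{eq:sym} shows that $\partial_tU\in C([0,T],H_{s-1,\delta})$. Since $\rho_0\lesssim\jb x^{-\nu-1}$, uniqueness follows from Proposition \ref{prop:unique}.

(b) Suppose there is an $H_{s,\delta}$--solution. Integrating \eqref{eq:M2} in time, we see that $G=\int_0^T\nabla\phi\,dt$ belongs to $H_{s-1,\delta}$. Hence $G=o(|x|^{-2})$ at infinity, and
\begin{equation}\label{eq:flux}
4\pi\int_0^T\!\!\int\rho\,\chi(x/R)\,dx\,dt=-\frac1R\int G\cdot(\nabla\chi)(x/R)\,dx\longrightarrow0\qquad(R\to\infty).
\end{equation}
As $\rho$ is continuous and nonnegative, it vanishes identically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume \eqref{eq:weight} and \eqref{eq:reg}. Then $0<\nu<2$, $\beta>\frac32$ and $\nu+1\leq\beta\nu$. By Corollary \ref{cor:power}, the map $w_0\mapsto\rho_0\in H_{s-1,\delta+1}$ is continuous and bounded on bounded sets. So Theorem \ref{thm:crit}(a) gives the well posedness.

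Conversely, suppose that all data have an $H_{s,\delta}$--solution. Theorem \ref{thm:crit}(b) gives $\nu<2$. Proposition \ref{prop:nec} and Lemma \ref{lem:ex}(i) give $(\beta-1)\nu\geq1$, so \eqref{eq:weight} holds. In the same way, Lemma \ref{lem:ex}(ii) gives \eqref{eq:reg}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:compact}]
Condition \eqref{eq:reg2} means $s-1\leq\beta s$. By Theorem \ref{thm:crit}(a), we have to decide whether $w_0^\beta\in H^{s-1}$ for all nonnegative $w_0\in H^s$ with compact support. This is clear for $\beta\in\N$. For other $\beta$, the answer is given by Proposition \ref{prop:power} with $\sigma=s-1$ and by Lemma \ref{lem:ex}(ii) and (iii). Some $s>\frac52$ satisfies both conditions exactly when $\beta>\frac35$, that is, when $\gamma<\frac{13}3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:time}]
The term $A^a(U)\partial_aU$ always belongs to $C([0,T],H_{s-1,\delta+1})$. Under \eqref{eq:time}, Corollary \ref{cor:power} gives $\rho\in C([0,T],H_{s-1,\delta+2})$, and Lemma \ref{lem:ell} gives $\nabla\phi\in C([0,T],H_{s,\delta+1})$.

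Conversely, if $\partial_tU\in C([0,T],H_{s-1,\delta+1})$, then the same holds for $\nabla\phi$. For $w_0\not\equiv0$, the argument \eqref{eq:flux} then forces $\delta+1<\frac12$. Moreover $\rho_0\in H_{s-2,\delta+2}$. Taking $w_0=\jb x^{-\kappa}$ and letting $\kappa$ decrease to $\nu$, we get $\beta\nu\geq\nu+2$.
\end{proof}

\subsection{Classical solutions for every $\gamma$}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Uniqueness follows from Proposition \ref{prop:unique}. For the existence we may assume $s<3$ and $\kappa<3$. Put $\alpha=\min\{\beta,s-\frac52\}$.

Let $J_n$ be a nonnegative mollifier at the scale $1/n$, and set
\[
U_0^n=\chi(x/n)J_nU_0+\big(n^{-1}e^{-|x|^2},0\big).
\]
These data converge to $U_0$ in $C^1_{loc}$. Uniformly in $n$, they are bounded in $H^s_{ul}$ and satisfy $0<\rho_0^n\leq C\jb x^{-\kappa}$. Both $U_0^n$ and $\rho_0^n$ are Schwartz functions. Proposition \ref{prop:big} provides solutions with $(\rho^n,U^n)\in H_{4,1}\times H_{5,0}$, which exist as long as $\|U^n\|_{W^{1,\infty}}$ stays bounded. We shall estimate them uniformly, and we drop the index $n$.

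Let $L\geq1$ be a large constant. We write $C_0$ for constants which are independent of $n$ and $L$, and $C_L$ for constants which may depend on $L$. We work on a time interval starting at $0$ on which $\|U\|_{W^{1,\infty}}\leq L$. Its length is at most $T=T(L)$, which will be reduced finitely many times.

For small $T$ we have
\begin{equation}\label{eq:flow}
|X(t,x)-x|\leq1,\qquad\frac12\leq\frac{|X(t,x)-X(t,x')|}{|x-x'|}\leq2,\qquad\frac12\leq\frac{w(t,X(t,x))}{w_0(x)}\leq2 .
\end{equation}
Thus $\rho\leq C_0\jb x^{-\kappa}$, and hence $|\nabla\phi|\leq C_0\jb x^{1-\kappa}$. Since $\alpha\leq\min\{\beta,1\}$, we also have $\|\rho\|_{C^\alpha}\leq C_L$. The interior Schauder estimate gives
\begin{equation}\label{eq:schauder}
\|\nabla\phi(t)\|_{C^{1,\alpha}(\R^3)}\leq C_L .
\end{equation}

\emph{Step 1. Rescaling around a particle.} Fix $x$, write $X=X(t,x)$, and put
\[
\ell=\ell(x)=\frac{w_0(x)}{20L}\in(0,1].
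\]
Define
\[
V(t,y)=\ell^{-1}\big(U(t,X+\ell y)-(0,v(t,X))\big),\qquad Z=\nabla_yV=(\nabla U)(t,X+\ell y).
\]
By \eqref{eq:flow} and the Lipschitz bound, $w(t,X+\ell y)/w_0(x)\in[\frac14,\frac94]$ for $y\in B_5$. So on $B_5$ the first component $V^0$ lies in $[5L,45L]$, and $|V|+|Z|\leq C_L$. Moreover, a particle $x'$ with $|X(t,x')-X|<5\ell$ satisfies
\begin{equation}\label{eq:radii}
\ell/8\leq\ell(x')\leq9\ell/2 .
\end{equation}
We differentiate \eqref{eq:sym} and use that $A^a$ is linear, with $A^a(0,v)=v^aI$. The result is
\begin{equation}\label{eq:Z}
\partial_tZ+A^a(V)\partial_{y^a}Z=\mathcal Q(Z)-\Phi,\qquad\Phi(t,y)=(0,\nabla^2\phi)(t,X+\ell y),
\end{equation}
where $\mathcal Q$ is a fixed quadratic map. Set
\[
E(t)=\sup_{x\in\R^3}\ell(x)^{-\alpha}\|\nabla_yZ(t)\|_{H^{s-2}(B_1)} .
\]
Scaling of the Gagliardo seminorm, together with the embedding $H^{s-2}\subset L^{6/(7-2s)}$ for the $L^2$ part of the norm, shows that
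\begin{equation}\label{eq:scale}
\|\nabla_yZ(t)\|_{H^{s-2}(B_2)}\leq C_0\,\ell^{s-5/2}\|U(t)\|_{H^s_{ul}} .
\end{equation}
So $E$ is locally bounded for each $n$, and at $t=0$ the right hand side of \eqref{eq:scale} is at most $C_0\ell^\alpha$.

\emph{Step 2. The energy estimate.} By \eqref{eq:radii}, the $H^{s-2}$ norm of $\nabla_yZ$ on any ball of radius $\frac18$ with center in $B_5$ is at most $C_0\ell^\alpha E$. A partition of unity gives
\begin{equation}\label{eq:cover}
\|\nabla_yZ\|_{H^{s-2}(B_4)}\leq C_0\ell^\alpha E,\qquad\|V\|_{H^s(B_4)}\leq C_L(1+E).
\end{equation}
We have $\rho(t,X+\ell y)=c_{K,\gamma}\ell^\beta(V^0)^\beta$, and $V^0$ stays away from zero. By Moser's estimate for smooth functions, this function has $H^{s-1}(B_3)$ norm at most $C_L\ell^\beta(1+E)$.

Let $\Pi$ be the second order Taylor polynomial of $\phi(t)$ at $X$, and let $\Psi(y)=\ell^{-2}(\phi-\Pi)(X+\ell y)$. By \eqref{eq:schauder}, $|\Psi|\leq C_L\ell^\alpha$ on $B_3$. Also $\Delta\Psi=4\pi(\rho(t,X+\ell y)-\rho(t,X))$. Interior elliptic regularity gives
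\begin{equation}\label{eq:Phi}
\|\nabla_y\Phi\|_{H^{s-2}(B_2)}\leq C_0\|\Psi\|_{H^{s+1}(B_2)}\leq C_L\ell^\alpha(1+E).
\end{equation}

By \eqref{eq:Z}, the function $\chi\nabla_yZ$ solves a system of the form \eqref{eq:lin}. Its coefficients are $A^a(\chi(y/2)V)$, and its source consists of $\chi\nabla_y\Phi$ and of products of $\nabla_yZ$ with $\chi Z$ or with $V\nabla\chi$. By \eqref{eq:cover}, \eqref{eq:Phi} and the inclusion $H^{s-1}\cdot H^{s-2}\subset H^{s-2}$, the source is bounded in $H^{s-2}$ by $C_L\ell^\alpha(1+E)^2$. Apply \eqref{eq:energy} with $r=s-2$, divide by $\ell^\alpha$ and take the supremum over $x$. We obtain
\[
E(t)\leq C_0+C_L\int_0^t(1+E)^2d\tau .
\]
Hence $E\leq C_0+1$ if $T$ is small.

\emph{Step 3. The Lipschitz bound.} Let $\bar Z(t)$ be the mean of $Z(t)$ over $B_1$. The Poincar\'e and Sobolev inequalities and Step 2 give
\begin{equation}\label{eq:osc}
\|Z-\bar Z\|_{C^\alpha(B_1)}\leq C_0\ell^\alpha .
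\end{equation}
Taking the mean of \eqref{eq:Z}, and using \eqref{eq:schauder}, \eqref{eq:cover} and \eqref{eq:osc}, we get
\begin{equation}\label{eq:ode}
\Big|\frac d{dt}\bar Z-\mathcal Q(\bar Z)+(0,\nabla^2\phi)(t,X)\Big|\leq C_L\ell^\alpha .
\end{equation}
Therefore $|\nabla U(t,X)|=|Z(t,0)|\leq C_0+C_Lt$. Also $|U|\leq C_0+C_Lt$, by \eqref{eq:sym} and \eqref{eq:schauder}. We first choose $L$ large in terms of $C_0$, and then $T$ small, so that $\|U\|_{W^{1,\infty}}\leq L/2$. By continuity in time and the continuation criterion, all the approximate solutions exist on $[0,T]$ and satisfy the above estimates there.

\emph{Step 4. The H\"older bound and the limit.} Let $d=|x-x'|$, and assume $\ell(x')\leq\ell(x)$. We claim that
\[
|\nabla U(t,X(t,x))-\nabla U(t,X(t,x'))|\leq C_Ld^\alpha .
\]
If $d\leq\ell(x)/2$, this follows from \eqref{eq:flow} and \eqref{eq:osc}. Otherwise both radii are at most $2d$. The two means $\bar Z$ then differ at $t=0$ by at most $C_0d^\alpha$. By \eqref{eq:ode} and \eqref{eq:schauder}, they solve the same differential equation up to an error $C_Ld^\alpha$. Gronwall's inequality and \eqref{eq:osc} prove the claim.

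So the $U^n(t)$ are bounded in $C^{1,\alpha}(\R^3)$, and $\partial_tU^n$ is uniformly bounded. By the Arzel\`a--Ascoli theorem and interpolation, a subsequence converges to some $U$ in $C([0,T],C^1_{loc})$. Since $\rho^n\leq C_0\jb x^{-\kappa}$, we have $\cN\rho^n\to\cN\rho$ locally uniformly, and $\cN\rho$ tends to zero at infinity. By \eqref{eq:sym}, the time derivatives converge locally uniformly as well. Hence $U$ is the desired classical solution.
\end{proof}

\appendix
\section{Uniqueness of classical solutions}

For $\gamma>3$ the map $w\mapsto w^\beta$ is not Lipschitz. We therefore compare the densities through their flows, an idea which is due to Loeper \cite{Lo}.

\begin{prop}\label{prop:unique}
Let $\gamma>1$ and $\rho_0\leq C\jb x^{-1}$. Two classical solutions on $[0,T]$ with the initial value $U_0$ coincide.
\end{prop}

\begin{proof}
The bound on the density persists by \eqref{eq:char}, so it suffices to consider a short time interval. Let $X_1,X_2$ be the two flows, and let $X_\vartheta=X_1+(\vartheta-1)(X_2-X_1)$ for $1\leq\vartheta\leq2$. For small $t$ we have $|X_\vartheta-x|\leq1$ and $|\nabla X_\vartheta-I|\leq\frac12$. So $X_\vartheta(t)$ is a diffeomorphism, and composition with it or with its inverse is bounded on every $L^2_\eta$.

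For a test function $\zeta$, formula \eqref{eq:char} gives
\[
\int(\rho_2-\rho_1)\zeta\,dx=\int\rho_0\big(\zeta(X_2)-\zeta(X_1)\big)dx=\int m\cdot\nabla\zeta\,dx,
\]
where
\[
m=\int_1^2\frac{\rho_0\,(X_2-X_1)}{\det\nabla X_\vartheta}\circ X_\vartheta^{-1}\,d\vartheta .
\]
By the fall off of $\rho_0$ and Gronwall's inequality for the flows,
\[
\|m(t)\|_{L^2_{-1}}\lesssim\|(X_2-X_1)(t)\|_{L^2_{-2}}\lesssim\int_0^t\|v_2-v_1\|_{L^2_{-2}}d\tau .
\]
These norms are finite, because $L^\infty\subset L^2_{-2}$.

The singular integral operator $\nabla\Delta^{-1}\dv$ is bounded on $L^2_{-1}$, since $\jb x^{-2}$ is a Muckenhoupt $A_2$ weight in $\R^3$ \cite[Ch.~V]{St}. The field $\nabla\phi_2-\nabla\phi_1+4\pi\nabla\Delta^{-1}\dv m$ has zero curl and zero divergence, so it is harmonic. Its means over large balls tend to zero, and hence it vanishes. Thus $\|\nabla\phi_2-\nabla\phi_1\|_{L^2_{-2}}\lesssim\|m\|_{L^2_{-1}}$.

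Let $e(t)=\|(U_2-U_1)(t)\|_{L^2_{-2}}$. The weighted $L^2$ energy estimate for the difference of the two systems \eqref{eq:sym} now gives
\[
e(t)\lesssim\int_0^t\big(e+\|\nabla\phi_2-\nabla\phi_1\|_{L^2_{-2}}\big)d\tau\lesssim\int_0^te\,d\tau .
\]
Therefore $e=0$.
\end{proof}

\end{document}
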